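# A short proof of the Willmore index formula for inverted minimal spheres and projective planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch, Kusner and Mäder-Baumdicker proved that the limit normals of a complete minimal sphere or projective plane with $m>1$ embedded planar ends span $\mathbb R^3$, and that the inverted surface has Willmore index $m-3$. We give a short, self-contained proof of both statements. The first follows from one application of Green's formula and holds for every topological type, as conjectured by Hirsch and Mäder-Baumdicker. The second is proved without computing any boundary term of the second variation.

## 1. Introduction

Let $\Sigma$ be a closed connected surface with a conformal structure, and let $\Sigma^*=\Sigma\setminus\{p_1,\dots,p_m\}$. Let $X:\Sigma^*\to\mathbb R^3$ be a complete conformal minimal immersion with an embedded planar end at each $p_j$. Its unit normal $\nu$ is defined up to sign if $\Sigma$ is nonorientable.

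Choose the origin off the surface. Then $f=X/|X|^2$ extends to a smooth immersion of $\Sigma$. It is critical for the Willmore energy $\mathcal W=\frac14\int H^2\,d\mu$, and $\mathcal W(f)=4\pi m$. Its index $\operatorname{Ind}(f)$ is the largest dimension of a space of smooth normal variations on which the second variation of $\mathcal W$ is negative definite. By Bryant [1], every immersed Willmore sphere in $\mathbb R^3$ arises in this way, up to translation.

**Theorem.** *Suppose $m>1$.*

**(a)** *For every $\Sigma$, the limit normals $\nu(p_1),\dots,\nu(p_m)$ span $\mathbb R^3$.*

**(b)** *For every $\Sigma$, $\operatorname{Ind}(f)\le m-3$.*

**(c)** *If $\Sigma$ is a sphere or a real projective plane, then*
$$\operatorname{Ind}(f)=m-3=\frac{\mathcal W(f)}{4\pi}-3.$$

### Previous results

Michelat proved $\operatorname{Ind}(f)\le m$ in [6] and $\operatorname{Ind}(f)\le m-1$ in [7]. Let $d$ be the dimension of the span of the limit normals. Hirsch and Mäder-Baumdicker [5] proved that $d\ge2$ and that $\operatorname{Ind}(f)\le m-d$, with $\operatorname{Ind}(f)=m-d$ for spheres. They proved $d=3$ for spheres with four ends and conjectured it for every $\Sigma$ (Conjecture 1.3 in the arXiv version).

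Hirsch, Kusner and Mäder-Baumdicker [4, Theorem 1.1] then proved (a) for spheres and projective planes, together with (c). To my knowledge theirs is the only proof in the literature. It has four steps.

1. It starts from the formula $\operatorname{Ind}(f)=m-d$ of [5]. That formula rests on a renormalized second variation for singular variations and on a study of unbounded Jacobi fields.
2. Deformations by $SO(3,\mathbb C)$ show that $d=3$ generically.
3. Convergence of the inverted surfaces and lower semicontinuity of the index exclude $d=2$.
4. A further argument with eigenfunctions handles projective planes.

### What is new

Part (a) is proved directly in Section 3, with no reference to the Willmore energy. This removes steps 2 and 3 and the restriction on topology, so it also proves the conjecture of [5].

We do not assume step 1. Sections 4 and 5 replace it with a proof that uses an explicit formula for the second variation only away from the ends. For the lower bound we construct an $(m-3)$-dimensional space on which the second variation vanishes. Its nonzero elements are not smooth, so they are not in the kernel of the second variation. Linear algebra then gives $m-3$ negative directions. The argument treats spheres and projective planes together, which removes step 4.

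We use only classical surface theory and standard linear analysis. No result of [4–7] is assumed.

### Sources of ideas

The subharmonic quadratic function in Section 3 is familiar from enclosure theorems for minimal surfaces [3]. A renormalized identity for $\int(e\cdot\nu)^2$ appears in [4, Section 4]. It is derived there from Michelat's second variation formula, and only its trace is used.

The nonnegativity in Lemma 1 is due to Michelat [6], and the use of translations in the upper bound is from [5]. Variations with logarithmic terms appear in [5, 7], and the Fredholm theory of logarithmic Jacobi fields in [9]. Lemma 2 combines the support-function construction of [2, 8] with a quartic differential modelled on Bryant's [1].

## 2. The ends

An embedded planar end is one at which $X_z$ has a double pole without residue, where $z$ is a conformal coordinate centred at $p_j$. Equivalently,
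$$X=\operatorname{Re}(a/z)+h,\tag{1}$$
where $a\in\mathbb C^3\setminus\{0\}$ and $h$ is harmonic across $z=0$. Conformality gives $a\cdot a=0$. After rescaling $z$ we have $a=e_1+ie_2$ with $e_1,e_2$ orthonormal. Rotating $z$ rotates this pair in its plane.

The tangent plane of $X$ is spanned by the real and imaginary parts of $z^2X_z=-a/2+z^2h_z$. Hence $\nu$ extends smoothly across $p_j$, with
$$\nu(p_j)=\pm e_1\times e_2,\qquad d\nu(p_j)=0.\tag{2}$$

The function $|z|^2|X|^2=1+2\operatorname{Re}(a\bar z)\cdot h+|z|^2|h|^2$ is smooth and positive. Denoting its reciprocal by $\kappa$, we have
$$f=\kappa\,\big(\operatorname{Re}(a\bar z)+|z|^2h\big),\qquad |f|^2=\kappa|z|^2.\tag{3}$$
So $f$ is a smooth conformal immersion of $\Sigma$, and its unit normal $n$ satisfies $n(p_j)=\pm\nu(p_j)$.

Recall that the density $(\frac14H^2-K)\,d\mu$ is invariant under inversion. The Gauss–Bonnet theorem and (1) give $\int K_X\,d\mu_X=2\pi(\chi(\Sigma)-2m)$. Therefore
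$$\mathcal W(f)=2\pi\chi(\Sigma)-\int K_X\,d\mu_X=4\pi m.$$

Finally, $X$ does not lie in a plane. Otherwise completeness would make it a covering of that plane, and $m$ would be $1$. Thus $\nu$ is locally a nonconstant conformal map to $S^2$, possibly branched. In particular it is an open map.

## 3. The limit normals span $\mathbb R^3$

*Proof of (a).* Suppose that a unit vector $e$ is orthogonal to every $\nu(p_j)$, and put
$$F=|X|^2-2(e\cdot X)^2.$$
The coordinate functions of $X$ are harmonic, so in the induced metric
$$\Delta_XF=4-4|\nabla(e\cdot X)|^2=4(e\cdot\nu)^2.$$

At a given end, rotate $z=re^{i\theta}$ so that $e_1=e$. In the frame $e_1,e_2,\nu(p_j)$, equation (1) reads
$$X=\Big(\frac{\cos\theta}{r}+h_1,\ \frac{\sin\theta}{r}+h_2,\ h_3\Big).$$
Consequently
$$F=-\frac{\cos2\theta}{r^2}+\frac2r\,(h_2\sin\theta-h_1\cos\theta)+(-h_1^2+h_2^2+h_3^2).$$

Consider the mean of each term over the circle $|z|=r$. The first has mean zero. The second has constant mean, because the first Fourier coefficients of a harmonic function on a disc are proportional to $r$. The third term is smooth at $z=0$. Hence
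$$\int_{r=\varepsilon}\partial_rF\;\varepsilon\,d\theta\longrightarrow0\qquad(\varepsilon\to0).$$

Flux integrals are conformally invariant. Green's formula on the complement of the discs $\{r<\varepsilon\}$ therefore gives, in the limit,
$$\int_{\Sigma^*}(e\cdot\nu)^2\,d\mu_X=0.$$
So $\nu$ takes values in a great circle. This is impossible because $\nu$ is open. ∎

## 4. The second variation and the upper bound

If $\Sigma$ is nonorientable, the scalar variations and Jacobi fields below are understood as sections of the normal line bundle. Equivalently, they are odd functions on the orientable double cover. We fix a sign of $\nu$ near each $p_j$, so that their values there are numbers. With this convention the arguments are the same in both cases.

We choose the sign of $n$ so that the differential of the inversion sends $n$ to $|X|^2\nu$. Let
$$L=\Delta_X+|d\nu|_X^2$$
be the Jacobi operator of the minimal surface.

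For $\varphi\in C_c^\infty(\Sigma^*)$, the inversion of $f+t\varphi n$ is a compactly supported variation of $X$ with initial velocity $|X|^2\varphi\,\nu$. Its mean curvature is $tL(|X|^2\varphi)+O(t^2)$. Compactly supported variations do not change $\int K\,d\mu$, so conformal invariance gives
$$\mathcal W(f+t\varphi n)-\mathcal W(f)=\frac{t^2}{4}\int_{\Sigma^*}\big(L(|X|^2\varphi)\big)^2d\mu_X+O(t^3).\tag{4}$$
In particular $f$ satisfies the Willmore equation on $\Sigma^*$, and by continuity on $\Sigma$.

Let $Q$ be the symmetric bilinear form with $Q(v,v)=\frac{d^2}{dt^2}\big|_{t=0}\mathcal W(f+tvn)$. We use two standard facts, valid for every closed Willmore immersion.

**(Q1)** *$Q$ extends continuously to $V=W^{2,2}(\Sigma)$, and every $v\in V$ with $Q(v,\cdot)=0$ is smooth.*

Indeed, $Q(v,\varphi)$ is the integral of a bilinear expression in the 2-jets of $v$ and $\varphi$, with smooth coefficients and leading term $\frac12\Delta_fv\,\Delta_f\varphi$. The associated fourth-order operator is elliptic, so elliptic regularity applies.

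**(Q2)** *$Q(c\cdot n,\cdot)=0$ for every $c\in\mathbb R^3$.*

This follows by differentiating the Willmore equation along the translates $f+tc$.

Polarizing (4) and using that $Q$ is local and continuous, we obtain
$$Q(v,\varphi)=\frac12\int_{\Sigma^*}L(|X|^2v)\,L(|X|^2\varphi)\,d\mu_X\qquad\big(v\in V,\ \varphi\in C_c^\infty(\Sigma^*)\big).\tag{5}$$

Since $V$ embeds in $C^0$, the subspace
$$V_0=\{v\in V: v(p_1)=\dots=v(p_m)=0\}$$
is closed and has codimension $m$.

**Lemma 1.** *We have $Q(v,v)\ge0$ for all $v\in V_0$. If $v\in V_0$ and $L(|X|^2v)=0$ on $\Sigma^*$, then $Q(v,\varphi)=0$ for all $\varphi\in V_0$.*

*Proof.* Both claims follow from (5) and continuity, once we know that $C_c^\infty(\Sigma^*)$ is dense in $V_0$.

A continuous functional on $V$ that vanishes on $C_c^\infty(\Sigma^*)$ is a distribution supported at the $p_j$. In a chart at $p_j$ it is a finite combination of derivatives of $\delta_0$, so its Fourier transform is a polynomial $b(\omega)$. Continuity on $W^{2,2}$ means that $b(\omega)/(1+|\omega|^2)\in L^2(\mathbb R^2)$, which forces $b$ to be constant. The functional is thus a combination of evaluations at the $p_j$, and it vanishes on $V_0$. Density follows from the Hahn–Banach theorem. ∎

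*Proof of (b).* By Lemma 1 and (Q2), $Q$ is nonnegative on
$$V_0+\{c\cdot n:c\in\mathbb R^3\}.$$
By (a), the map $c\mapsto(c\cdot n(p_j))_{j=1}^m$ is injective. So this subspace has codimension $m-3$ in $V$, and $\operatorname{Ind}(f)\le m-3$. ∎

## 5. The lower bound

In this section $\Sigma$ is $S^2$ or $\mathbb{RP}^2$. Put
$$J=\Delta_f+|d\nu|_f^2,$$
where the metric is induced by $f$ and $\nu$ is still the normal of $X$. This is a self-adjoint elliptic operator with smooth coefficients on the closed surface $\Sigma$. On $\Sigma^*$ we have $L=|f|^4J$.

**Lemma 2.** *If $Ju=0$ on $\Sigma$ and $du(p_j)=0$ for all $j$, then $u=c\cdot\nu$ for some $c\in\mathbb R^3$.*

*Proof.* Passing to the double cover if necessary, we may assume $\Sigma=S^2$. In a holomorphic coordinate put
$$A=-X_z\cdot\nu_z,\qquad P=\nu_z\cdot\nu_{\bar z}=\frac{|A|^2}{|X_z|^2}.$$
The Hopf differential $A\,dz^2$ is holomorphic on $\Sigma^*$ and not identically zero. By (1) and (2), it has at most simple poles at the ends. Hence, in a coordinate centred at any $p\in\Sigma$, the function $P$ is $|z|^{2k}$ times a smooth positive function, where
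$$k=\operatorname{ord}_pA\quad\text{if }p\in\Sigma^*,\qquad k=\operatorname{ord}_pA+2\ge1\quad\text{if $p$ is an end}.$$

On the set $\{P>0\}$, the map $\nu$ is a conformal local parametrization of the unit sphere. Its structure equations and the equation $Ju=0$ read
$$\nu_{z\bar z}=-P\nu,\qquad(\nu_z/P)_z=0,\qquad(\log P)_{z\bar z}=-P,\qquad u_{z\bar z}=-Pu.\tag{6}$$
The $(2,0)$-part of the Hessian of $u$ in the metric pulled back by $\nu$ is the quadratic differential $q\,dz^2$, where
$$q=u_{zz}-(\log P)_z\,u_z.$$
It is holomorphic on $\{P>0\}$, since (6) gives $q_{\bar z}=-(Pu)_z+Pu_z+P_zu=0$.

We claim that $qA\,dz^4$ is holomorphic on all of $\Sigma$. Near a zero $p$ of $P$,
$$q=u_{zz}-\Big(\frac kz+O(1)\Big)u_z.$$
There are three cases.

- If $p\in\Sigma^*$, then $q=O(1/|z|)$ and $A=O(|z|)$.
- If $p$ is an end and $k\ge2$, then $A$ is bounded. So is $q$, because $u_z(0)=0$.
- If $p$ is an end and $k=1$, then $A=O(1/|z|)$. We have $u_z(0)=0$ and $u_{z\bar z}(0)=-P(0)u(0)=0$, so $u_z=u_{zz}(0)z+O(|z|^2)$. Hence $q=O(|z|)$.

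In each case $qA$ is bounded, which proves the claim.

The sphere has no nonzero holomorphic quartic differential, so $q=0$. On the connected set $\{P>0\}$, consider the $\mathbb R^3$-valued map
$$Y=u\nu+\frac{u_z\nu_{\bar z}+u_{\bar z}\nu_z}{P},$$
which does not depend on the coordinate. By (6),
$$Y_z=(u_z\nu+u\nu_z)+\Big(\frac qP\,\nu_{\bar z}-u_z\nu\Big)-u\nu_z=\frac qP\,\nu_{\bar z}=0.$$
So $Y$ is a constant $c$, and $u=Y\cdot\nu=c\cdot\nu$. ∎

Now let
$$B=\Big\{\beta\in\mathbb R^m:\ \sum_j\beta_j\,\nu(p_j)=0\Big\}.$$
By (a), $\dim B=m-3$.

**Lemma 3.** *There is a linear map $B\to V_0$, $\beta\mapsto v_\beta$, such that $L(|X|^2v_\beta)=0$ on $\Sigma^*$, and $v_\beta$ is smooth on $\Sigma$ only if $\beta=0$.*

*Proof.* Let $\beta\in B$. By Lemma 2, the functional $u\mapsto\sum_j\beta_ju(p_j)$ on $\ker J$ vanishes whenever all the $du(p_j)$ vanish. It is therefore a linear function of $(du(p_j))_j$. So there are vectors $\xi_j\in T_{p_j}\Sigma$ such that the distribution
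$$T(\varphi)=\sum_j\big(\beta_j\varphi(p_j)+d\varphi(\xi_j)\big)$$
annihilates $\ker J$. By the Fredholm alternative, $Jw=T$ has a distributional solution $w$. We choose the $\xi_j$ and $w$ for a basis of $B$ and extend linearly.

On $\Sigma^*$, $w$ is smooth and $Lw=0$. Put $v_\beta=|f|^2w$, so that $L(|X|^2v_\beta)=0$ there.

Near $p_j$, regard $z$ as a point $x\in\mathbb R^2$, and let $\Delta_0$ be the flat Laplacian. The equation $Jw=T$ becomes
$$(\Delta_0+4P)w=\beta_j\delta_0-\xi_j\cdot\nabla\delta_0=\Delta_0s,\qquad s=\frac1{2\pi}\Big(\beta_j\log|x|-\frac{\xi_j\cdot x}{|x|^2}\Big).$$
The remainder $R=w-s$ satisfies $(\Delta_0+4P)R=-4Ps$. The right side is bounded, because $P=O(|x|^2)$ by (2). By elliptic regularity, $R$ lies in $W^{2,2}$ near $0$, and in particular it is bounded there. By (3),
$$\frac{v_\beta}{\kappa}+\frac{\xi_j\cdot x}{2\pi}=|x|^2\Big(\frac{\beta_j}{2\pi}\log|x|+R\Big).\tag{7}$$
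The right side lies in $W^{2,2}$ and vanishes at $0$. Thus $v_\beta\in V_0$.

Suppose that $v_\beta$ is smooth. Then the right side of (7) is smooth and $o(|x|)$, hence $O(|x|^2)$. Since $R$ is bounded, this forces $\beta_j=0$ for every $j$. ∎

*Proof of (c).* Let $v_1,\dots,v_{m-3}$ be the images of a basis of $B$ under the map of Lemma 3. By Lemma 1,
$$Q(v_i,v_l)=0\qquad\text{for all }i,l.$$
No nontrivial combination of the $v_i$ is smooth. By (Q1), the functionals $Q(v_i,\cdot)$ are therefore linearly independent. Choose $\varphi_1,\dots,\varphi_{m-3}\in V$ with $Q(v_i,\varphi_l)=\delta_{il}$. Then
$$Q(\varphi_i-tv_i,\ \varphi_l-tv_l)=Q(\varphi_i,\varphi_l)-2t\,\delta_{il}.$$
For large $t$ this matrix is negative definite. It remains so when the $\varphi_i-tv_i$ are replaced by smooth variations sufficiently close to them in $V$. Hence $\operatorname{Ind}(f)\ge m-3$. Together with (b) and $\mathcal W(f)=4\pi m$, this proves (c). ∎

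## 6. A lower bound in higher genus

The topology of $\Sigma$ entered only through the absence of holomorphic quartic differentials. Counting them gives a bound in every genus.

**Corollary.** *Suppose $m>1$ and $\Sigma$ is orientable of genus $\gamma\ge1$. Put $D=2$ if $\gamma=1$, and $D=14(\gamma-1)$ if $\gamma\ge2$. Then*
$$m-3-D\le\operatorname{Ind}(f)\le m-3.$$

*Proof.* The upper bound is (b). Let $U=\{u\in\ker J: du(p_j)=0\text{ for all }j\}$. The proof of Lemma 2 gives a real-linear map $u\mapsto qA\,dz^4$ from $U$ to the holomorphic quartic differentials, whose kernel consists of functions $c\cdot\nu$. By Riemann–Roch the target has real dimension $D$, so $\dim U\le3+D$.

Replace $B$ by the space of $\beta\in\mathbb R^m$ with $\sum_j\beta_ju(p_j)=0$ for all $u\in U$. It has dimension at least $m-3-D$. The proofs of Lemma 3 and of the lower bound in (c) apply to it unchanged. ∎
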